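\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{thmm}{Theorem}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\BMW}{BMW}
\DeclareMathOperator{\FBMW}{FBMW}
\DeclareMathOperator{\TB}{TB}
\DeclareMathOperator{\BT}{BT}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\orb}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\title{Generators and relations for framized Schur--Weyl duality}
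\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C08, 17B37, 20F36}
\keywords{Schur--Weyl duality, framization, tied braid algebra, BMW algebra, wreath product}

\begin{document}

\begin{abstract}
Lacabanne and Poulain d'Andecy constructed actions of the framed braid group and of the tied braid algebra which centralize, respectively, a tensor product and a wreath product of bialgebras. We determine the kernels of these actions for arbitrary bialgebras, and we decide when they generate the centralizers. Often they do not. Under a periodicity assumption, satisfied by the vector representations of quantum $\mathfrak{sl}_N$, $\mathfrak{sp}_{2m}$ and $\mathfrak{so}_{2m}$, we show that one more generator suffices, and we find all its relations, in both centralizers and for any number of strands and of factors. As applications, we prove their conjecture on the framization of the Birman--Murakami--Wenzl algebra and their dimension formula for its braids and ties version. The isomorphism expected for the latter fails from four strands on, and we prove a corrected one.
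\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Several quotients of the braid group algebra used in knot theory have a framization, which is a quotient of the algebra of the framed braid group $\mathcal{FB}_{d,n}$. The model is the passage from the Hecke algebra to the Yokonuma--Hecke algebra. The latter is a direct sum of matrix algebras over tensor products of Hecke algebras \cite{Lus,JPA}. Decompositions of this kind were then found, one algebra at a time, for the framization of the Temperley--Lieb algebra \cite{CP}, for the affine and cyclotomic Yokonuma--Hecke algebras \cite{Pou} and for the algebra of braids and ties \cite{ER}.

Lacabanne and Poulain d'Andecy \cite{LP} explained these examples by Schur--Weyl duality. They start with bialgebras $A_1,\dots,A_d$ and modules $V_1,\dots,V_d$, together with local braid group actions $\phi_b\colon\Bbbk\cB_r\to\End_{A_b}(V_b^{\otimes r})$. For $A=A_1\boxtimes\dots\boxtimes A_d$ and $V=V_1\oplus\dots\oplus V_d$, their main theorems \cite[Theorems 3.3 and 7.1]{LP} provide morphisms
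\[
\Phi\colon\Bbbk\mathcal{FB}_{d,n}\to\End_A(V^{\otimes n})\qquad\text{and}\qquad\Psi\colon\TB_n\to\End_{A\rtimes\fS_d}(V^{\otimes n}),
\]
and describe the image of $\Phi$. Here $\TB_n$ is the tied braid algebra, and $\Psi$ is defined when the $d$ inputs coincide. To obtain presentations of the centralizers one needs two more things: the kernels, and the part of the centralizers which is not reached.

\vskip .2cm
Our first goal is to find the kernels. Write $E_{i,j}$ for the idempotent which forces strands $i$ and $j$ to have the same colour in $\{1,\dots,d\}$, put $E_i=E_{i,i+1}$, and write $\pi_{b^m}$ for the idempotent which gives the colour $b$ to the first $m$ strands. The following is contained in Corollaries \ref{cor:framed} and \ref{cor:tied}.

\begin{thmm}
Suppose that, for all $b$ and $r$, the kernel of $\phi_b$ on $\Bbbk\cB_r$ is generated by subsets $\cR_{b,m}\subset\Bbbk\cB_m$ with $m\le r$.
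\begin{enumerate}[label=(\roman*)]
\item The kernel of $\Phi$ is generated by $(1-E_1)(s_1^2-1)$ and the elements $\rho\,\pi_{b^m}$, where $\rho\in\cR_{b,m}$ and $m\le n$.
\item The kernel of $\Psi$ is generated by $(1-E_1)(s_1^2-1)$, the elements $\rho\,E_1\cdots E_{m-1}$ and, if $n>d$, the element $\prod_{1\le i<j\le d+1}(1-E_{i,j})$.
\end{enumerate}
\end{thmm}

This comes from an isomorphism theorem valid for any set of relations over any commutative ring. Its proof uses the idempotents and minimal coset representatives of \cite{Lus,JPA}. The new observation is that the relation $(1-E_1)(s_1^2-1)=0$ is all that this method requires, so that no basis and no dimension count is needed. For the Hecke algebra, the kernel of $\Psi$ was studied in \cite{RH}.

\vskip .2cm
Our second goal, which takes most of the work, is to present the whole centralizers. In \cite[Corollary 3.4]{LP}, surjectivity is obtained when the $\phi_b$ are onto and there is no non-zero intertwiner between different tensor powers of $V_b$. The second condition fails for every semisimple Lie algebra. We consider instead \emph{$N$-periodic} modules (Definition \ref{def:periodic}). For these, intertwiners $V_b^{\otimes r}\to V_b^{\otimes s}$ may exist whenever $N$ divides $r-s$, and $V_b^{\otimes N}$ carries a suitably non-degenerate invariant vector $\iota_b$ and invariant form $\epsilon_b$. The result is Theorem \ref{thm:full}.

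\begin{thmm}
For $N$-periodic modules and $n\ge N$, each of $\End_A(V^{\otimes n})$ and $\End_{A\rtimes\fS_d}(V^{\otimes n})$ is obtained from its subalgebra preserving the number of factors of each colour by adjoining the single generator $\sum_{b,c}\iota_b\epsilon_c$. The relations of Definition \ref{def:X} are defining relations.
\end{thmm}

When the $\phi_b$ are onto, these subalgebras are the images of $\Phi$ and $\Psi$, and the two theorems together give complete presentations. There is no restriction on $d$ or on the characteristic, and no semisimplicity is assumed.

Mori \cite{Mori} gave generators and relations for monoidal categories interpolating representations of wreath products. There a morphism may pass through any number of strands, whereas here the number of strands is fixed. At a fixed number of strands, the closest results concern one-dimensional $V_b$. They are the presentations of the partition algebra \cite{HR,East} and of the modular party algebra \cite{Kos}, and the description by Benkart and Halverson \cite{BH} of the kernel of the action of the partition algebra. Our relations are modelled on theirs.

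\vskip .2cm
Finally, we apply these results to the Birman--Murakami--Wenzl (BMW) algebra. We prove \cite[Conjecture 5.14]{LP} over the smallest possible ring, as well as the dimension formula proposed in \cite[\S7.3.3]{LP} for the BMW algebra of braids and ties. The isomorphism expected there is false for every $n\ge4$: its circulant matrix algebras have to be replaced by wreath products. We also find that the algebra in duality with $U_q(\mathfrak{sp}_{2m}^{\oplus d})$ is an extension of the framized BMW algebra, of dimension $d^n(2n-1)!!$.

\vskip .2cm
Some assumption is needed in the second theorem. For general bialgebras, no family of additional generators on a bounded number of strands is enough (Proposition \ref{prop:counter}). For arbitrary finite-dimensional modules over generic quantum groups of semisimple type, our theorem applies once a finite group of scalars is added to $A$ (Example \ref{ex:periodic}). We do not obtain a presentation without this group when the modules have no common period.

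References to numbered statements of \cite{LP} are to the arXiv version.

\section{Algebraic preliminaries}

Let $\Bbbk$ be a commutative ring and $d\ge1$. The tensor product of $\Bbbk$-modules is written $\boxtimes$, and $\otimes$ is kept for the juxtaposition of strands. The braid group $\cB_n$ has generators $s_1,\dots,s_{n-1}$. A relation is imposed only when there are enough strands to write it.

\subsection{Coloured morphisms}

\begin{defn}
A \emph{datum} is a $\Bbbk$-linear strict monoidal category $\cC$ with objects $0,1,2,\dots$, with $r\otimes s=r+s$ and $\cC(0,0)=\Bbbk$, together with an invertible $\check R\in\cC(2,2)$ satisfying the braid relation.
\end{defn}

Here $\cC(r,s)$ is the module of morphisms from $r$ to $s$, and $1_r$ denotes the identity of $r$. We fix data $\cC_1,\dots,\cC_d$. They come with morphisms $\phi_b\colon\Bbbk\cB_r\to\cC_b(r,r)$.

We call $1,\dots,d$ \emph{colours}. For a word $x=x_1\dots x_n$ in the colours, $|x|_b$ is the number of occurrences of $b$. We write $x\sim y$ if $|x|_b=|y|_b$ for all $b$. Set
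\[
\cZ(x,y)=\cC_1(|x|_1,|y|_1)\boxtimes\dots\boxtimes\cC_d(|x|_d,|y|_d).
\]
Composing and juxtaposing colour by colour gives a monoidal category whose objects are the words. The identity of $x$ is denoted $\pi_x$. Let $\cZ(m,n)$ be the direct sum of the $\cZ(x,y)$ with $x$ of length $m$ and $y$ of length $n$. Such sums are composed as matrices. In particular we have algebras
\begin{equation}\label{eq:Z0}
Z_n=\cZ(n,n)\ \supset\ Z_n^0=\bigoplus_{x\sim y}\cZ(x,y)\cong\bigoplus_{\nu\vDash_d n}\Mat_{\binom n\nu}\bigl(\cC_1(\nu_1,\nu_1)\boxtimes\dots\boxtimes\cC_d(\nu_d,\nu_d)\bigr),
\end{equation}
where $\nu$ runs over the $d$-tuples of non-negative integers with sum $n$. We identify $z\in Z_m$ with $z\otimes1_{n-m}\in Z_n$. We put $E_{i,j}=\sum_{x:\,x_i=x_j}\pi_x$ and $E_i=E_{i,i+1}$.

A braid $\beta\in\cB_n$ acts on words by permuting places. Colour its strands by $x$ at their source, and let $\beta_{x,b}$ be the braid left after deleting all strands whose colour is not $b$. Deletion is compatible with products, so the rule
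\begin{equation}\label{eq:delete}
\beta\pi_x\mapsto\phi_1(\beta_{x,1})\boxtimes\dots\boxtimes\phi_d(\beta_{x,d})\in\cZ(x,\beta x),
\end{equation}
summed over $x$, defines a morphism $\Bbbk\cB_n\to Z_n^0$. A braid and its image are denoted by the same letter.

\subsubsection{Main example}
Let $\Bbbk$ be a field, $A_b$ a bialgebra, $V_b$ a non-zero finite-dimensional $A_b$-module, and $\check R^{(b)}\in\End_{A_b}(V_b^{\otimes2})$ an invertible solution of the braid relation. Take $\cC_b(r,s)=\Hom_{A_b}(V_b^{\otimes r},V_b^{\otimes s})$. The algebra $A=A_1\boxtimes\dots\boxtimes A_d$ acts on $V=\bigoplus_bV_b$, with $A_c$ acting on $V_b$ by its counit when $c\neq b$. Gathering the factors of equal colour identifies $V_{x_1}\otimes\dots\otimes V_{x_n}$ with $V_1^{\otimes|x|_1}\boxtimes\dots\boxtimes V_d^{\otimes|x|_d}$. Hence, as in \cite[\S2.1]{LP}, we have $Z_n=\End_A(V^{\otimes n})$.

\subsection{Group action and orbit sums}

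We treat two situations together. In the \emph{framed case}, $G$ is the trivial group. In the \emph{tied case}, all the data are equal and $G=\fS_d$. An element $g\in G$ renames the colours, and it sends $\cZ(x,y)$ to $\cZ(gx,gy)$ by moving the $b$-th factor to place $g(b)$. We put
\[
Y_n=(Z_n)^G,\qquad Y_n^0=(Z_n^0)^G.
\]
Braids and the elements $E_{i,j}$ belong to $Y_n^0$. In the main example, $Y_n=\End_{A\rtimes G}(V^{\otimes n})$.

The stabilizer $G_{x,y}$ of a pair of words only moves factors $\cC_b(0,0)=\Bbbk$, so it acts trivially on $\cZ(x,y)$. For $z\in\cZ(x,y)$ we can therefore define $\orb z=\sum_{g\in G/G_{x,y}}gz$. The map $z\mapsto\orb z$ is injective, and
\begin{equation}\label{eq:orbits}
Y_n=\bigoplus_{(x,y)}\orb{\cZ(x,y)},
\end{equation}
the sum being over representatives of the $G$-orbits of pairs.

Suppose that $x\sim y$. Then $G_x=G_y=G_{x,y}$, and for any $G$-invariant morphism $h$ we have
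\begin{equation}\label{eq:rules}
\orb z\pi_x=z=\pi_y\orb z,\qquad h\orb z=\sum_{g\in G/G_x}g(hz),\qquad\orb zh=\sum_{g\in G/G_x}g(zh).
\end{equation}
These rules will be used without further mention. For example, $zh=0$ implies $\orb zh=0$.

\section{Framed braid group and the kernel of its action}

Let $\Gamma_n$ be the algebra with basis $\beta\pi_x$, for $\beta\in\cB_n$ and $x$ of length $n$, in which the $\pi_x$ are orthogonal idempotents with sum $1$ and $\beta\pi_x=\pi_{\beta x}\beta$. Formula \eqref{eq:delete} defines a morphism $\Phi\colon\Gamma_n\to Z_n^0$.

If $d$ is invertible and $\Bbbk$ contains a root $\zeta$ of the $d$-th cyclotomic polynomial, the elements $t_i=\sum_x\zeta^{x_i-1}\pi_x$ identify $\Gamma_n$ with the algebra of $\mathcal{FB}_{d,n}=(\mathbb Z/d\mathbb Z)^n\rtimes\cB_n$, see \cite[\S6.1]{LP}. In the main example, $\Phi$ is then the morphism of \cite[Theorem 3.3]{LP}.

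\subsection{Framization of a set of relations}

Choose subsets $\cR_{b,m}\subset\Bbbk\cB_m$ for $m\ge1$. Let $H_{b,r}$ be the quotient of $\Bbbk\cB_r$ by the ideal generated by the $\cR_{b,m}$ with $m\le r$.

\begin{thm}\label{thm:framed}
The quotient of $\Gamma_n$ by the relations
\begin{equation}\label{eq:framedrel}
(1-E_1)(s_1^2-1)=0,\qquad\rho\,\pi_{b^m}=0\quad(1\le b\le d,\ m\le n,\ \rho\in\cR_{b,m})
\end{equation}
is isomorphic, through \eqref{eq:delete}, to $\bigoplus_{\nu\vDash_dn}\Mat_{\binom n\nu}(H_{1,\nu_1}\boxtimes\dots\boxtimes H_{d,\nu_d})$.
\end{thm}

\begin{proof}
Shifting a braid to other strands is a conjugation. So the algebras $H_{b,r}$, $r\ge0$, form a datum with no non-zero morphism between distinct objects. For these data the direct sum in the statement is $Z_n^0$, and $\Phi$ factors through the quotient $Q$ of $\Gamma_n$ by \eqref{eq:framedrel}. We construct the inverse map. By conjugation, $(1-E_i)(s_i^2-1)=0$ in $Q$ for every $i$.

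Fix $\nu$ and let $o=1^{\nu_1}\dots d^{\nu_d}$. For $x\sim o$, let $w_x$ be the permutation which sends $x$ to $o$ and keeps the order of equal letters. Let $\gamma_x$ be its positive lift to $\cB_n$, and put $T_x=\gamma_x\pi_x$ and $\overline T_x=\pi_x\gamma_x^{-1}$. Then $\overline T_xT_x=\pi_x$ and $T_x\overline T_x=\pi_o$. Define morphisms with commuting images
\[
j_b\colon\Bbbk\cB_{\nu_b}\to\pi_oQ\pi_o,\qquad s_l\mapsto s_{\nu_1+\dots+\nu_{b-1}+l}\,\pi_o.
\]
We claim that, in $Q$,
\begin{equation}\label{eq:cocycle}
T_{\beta x}\,\beta\,\overline T_x=j_1(\beta_{x,1})\cdots j_d(\beta_{x,d}).
\end{equation}
Both sides are compatible with products and inverses of coloured braids, so we may take $\beta=s_i$. If $x_i\ne x_{i+1}$, then $w_{s_ix}=w_xs_i$, whence $\gamma_{s_ix}=\gamma_xs_i^{\pm1}$. Since $s_i^2\pi_x=\pi_x$, both sides equal $\pi_o$. If $x_i=x_{i+1}$, put $l=w_x(i)$. Then $w_x(i+1)=l+1$, so $w_xs_i=s_lw_x$ is longer than $w_x$ and $\gamma_xs_i=s_l\gamma_x$. Both sides equal $s_l\pi_o$. This proves the claim.

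Take for $x$ a word beginning with $b^{\nu_b}$. Then \eqref{eq:cocycle} gives $j_b(\rho)=T_x\rho\overline T_x=0$ for $\rho\in\cR_{b,m}$ and $m\le\nu_b$. So the product $j$ of the $j_b$ is defined on $H_{1,\nu_1}\boxtimes\dots\boxtimes H_{d,\nu_d}$. By \eqref{eq:cocycle}, the map sending $z\in\cZ(x,y)$ to $\overline T_yj(z)T_x$ is a left inverse of $\Phi\colon Q\to Z_n^0$. It is also a right inverse, because strands of equal colour do not cross in $\gamma_x$.
\end{proof}

\subsubsection{Consequences}

\begin{cor}\label{cor:framed}
In the main example, choose the $\cR_{b,m}$ so that $H_{b,r}=\phi_b(\Bbbk\cB_r)$ for all $b,r$.
\begin{enumerate}[label=(\roman*)]
\item The kernel of $\Phi\colon\Gamma_n\to\End_A(V^{\otimes n})$ is generated by the relations \eqref{eq:framedrel}.
\item Let $d\ge2$. Then $\Phi$ is onto if and only if all $\phi_b$ are onto for $r\le n$ and, for any two distinct $\nu,\mu\vDash_dn$, there is a colour $b$ with $\Hom_{A_b}(V_b^{\otimes\nu_b},V_b^{\otimes\mu_b})=0$.
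\end{enumerate}
\end{cor}

\begin{proof}
Over a field, the tensor product of the inclusions $H_{b,\nu_b}\subset\cC_b(\nu_b,\nu_b)$ is injective, which gives (i). It is onto exactly when each inclusion is onto. So the first condition in (ii) says that the image is $Z_n^0$. The second says that $Z_n^0=Z_n$.
\end{proof}

\subsection{One-boundary extension}

The affine braid group $\cB_n^{\mathrm{aff}}$ has a further generator $s_0$, which commutes with $s_1s_0s_1$ and with $s_i$ for $i\ge2$. It acts trivially on words. Strands can still be deleted: $(s_0)_{x,b}$ is $s_0$ if $x_1=b$, and is $1$ otherwise.

\begin{thm}
Theorem \ref{thm:framed} remains true when all braid groups are replaced by affine braid groups.
\end{thm}

\begin{proof}
Formula \eqref{eq:delete} again defines a morphism from the quotient to the sum of matrix algebras. Extend $j_b$ to $\cB_{\nu_b}^{\mathrm{aff}}$ by $j_b(\beta)=T_x\beta\overline T_x$, for a fixed $x$ beginning with $b^{\nu_b}$. If $y_1=b$, then $\gamma_y=s_m\cdots s_1\gamma'$, where $m=\nu_1+\dots+\nu_{b-1}$ and $\gamma'$ involves only $s_2,\dots,s_{n-1}$. So $T_ys_0\overline T_y=j_b(s_0)$ for all such $y$, which is \eqref{eq:cocycle} for $\beta=s_0$.

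It remains to see that the images of $j_b$ and $j_c$ commute for $b\neq c$ and $\nu_b,\nu_c\ge1$. Take $y$ beginning with $b\,c^{\nu_c}$. The elements $j_b(s_0)$, $j_c(s_0)$ and $j_c(s_l)$, $l\ge1$, are $T_y\beta\overline T_y$ for $\beta=s_0$, $s_1s_0s_1$ and $s_{l+1}$ respectively. So the first commutes with the others. The rest of the proof is unchanged.
\end{proof}

As in Corollary \ref{cor:framed}(i), this gives the kernel of the morphism $\Phi^{\mathrm{aff}}$ of \cite[Theorem 4.2]{LP}, for non-zero boundary modules.

\section{Tied braid algebra and the kernel of its action}

We are in the tied case, and we drop the colour from $\cR_{b,m}$ and $H_{b,r}$. The algebra $\TB_n$ is the algebra of the tied braid monoid. This monoid is the semidirect product of the monoid of set partitions of $\{1,\dots,n\}$ by $\cB_n$ \cite[Proposition 4.8]{ArJ}. By M\"obius inversion, $\TB_n$ has a basis $\beta E_P$, where the $E_P$ are orthogonal idempotents with sum $1$ indexed by set partitions, and $\beta E_P=E_{\beta P}\beta$; see \cite[\S6.3]{LP}. The tie $E_{i,j}$ is the sum of the $E_P$ for which $i$ and $j$ are in the same block.

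Send $E_P$ to the sum of the $\pi_x$ whose colour classes are the blocks of $P$. This gives a surjection $\TB_n\to\Gamma_n^{\fS_d}$, where $\fS_d$ acts by $g(\beta\pi_x)=\beta\pi_{gx}$. Its composition with $\Phi$ is the morphism $\Psi\colon\TB_n\to Y_n^0$.

For an algebra $H$, we write $H\wr\fS_l=H^{\boxtimes l}\rtimes\fS_l$.

\begin{thm}\label{thm:tied}
The quotient of $\TB_n$ by the relations
\begin{equation}\label{eq:tiedrel}
(1-E_1)(s_1^2-1)=0,\quad\rho\,E_1\cdots E_{m-1}=0\ \ (\rho\in\cR_m),\quad\prod_{1\le i<j\le d+1}(1-E_{i,j})=0
\end{equation}
is isomorphic to
\begin{equation}\label{eq:wreath}
\bigoplus_{\lambda\vdash n,\ \ell(\lambda)\le d}\Mat_{\binom n\lambda/l_1!\cdots l_n!}\bigl((H_1\wr\fS_{l_1})\boxtimes\dots\boxtimes(H_n\wr\fS_{l_n})\bigr),
\end{equation}
where $l_i$ is the number of parts of $\lambda$ equal to $i$.
\end{thm}

\begin{proof}
The kernel of $\TB_n\to\Gamma_n^{\fS_d}$ is spanned by the $\beta E_P$ with more than $d$ blocks. Such an $E_P$ is conjugate to one which separates $1,\dots,d+1$. So this kernel is generated by the last relation.

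Use the datum formed by the $H_r$. By Theorem \ref{thm:framed}, the kernel $J$ of $\Phi$ is generated by the left-hand sides $\kappa$ of the first two families in \eqref{eq:tiedrel}. These are invariant and commute with every $\pi_x$. Hence, for $h\in J$, we can write $h\pi_x=h_x\pi_x$ with $h_x$ a linear combination of elements $\beta\kappa\beta'$. If $h$ is invariant, then also $h\pi_{gx}=h_x\pi_{gx}$, and $h=\sum_xh_x\orb{\pi_x}$, summed over orbit representatives. So the elements $\kappa$ generate $J^{\fS_d}$ as an ideal of $\Gamma_n^{\fS_d}$.

Any $z\in\cZ(x,y)$ with $x\sim y$ is $\Phi(h\pi_x)$ for some $h\in\Bbbk\cB_n$, and then $\orb z=\Phi(h\orb{\pi_x})$. The quotient by \eqref{eq:tiedrel} is therefore $Y_n^0$.

Group the idempotents $\orb{\pi_x}$ according to the partition $\lambda$ formed by the numbers $|x|_b$. There are $\binom n\lambda/l_1!\cdots l_n!$ idempotents of type $\lambda$. They are conjugate under braids, and their sum is central in $Y_n^0$. It remains to compute the corner algebra at one of them. Let $G_\lambda\cong\prod_i\fS_{l_i}$ be the group of permutations of the colours occurring in $x$ which preserve their multiplicities. By \eqref{eq:orbits},
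\[
\orb{\pi_x}Y_n^0\orb{\pi_x}=\bigoplus_{g\in G_\lambda}\orb{\cZ(gx,x)},
\]
and each $\cZ(gx,x)$ is a copy of $H_{|x|_1}\boxtimes\dots\boxtimes H_{|x|_d}$. For $z\in\cZ(gx,x)$ and $z'\in\cZ(g'x,x)$ we have $\orb z\orb{z'}=\orb{z\cdot g(z')}$, with $z\cdot g(z')\in\cZ(gg'x,x)$. As $g$ permutes the factors of $z'$, this is the multiplication of the wreath products in \eqref{eq:wreath}.
\end{proof}

\begin{cor}\label{cor:tied}
In the main example, with $H_r=\phi_b(\Bbbk\cB_r)$, the kernel of $\Psi$ is generated by \eqref{eq:tiedrel} and its image is \eqref{eq:wreath}. In any characteristic, $\Psi$ maps onto $\End_{A\rtimes\fS_d}(V^{\otimes n})$ if and only if $\Phi$ maps onto $\End_A(V^{\otimes n})$.
\end{cor}

\begin{proof}
By Corollary \ref{cor:framed} and the preceding proof, $\Psi$ has the stated kernel and its image is $\Phi(\Gamma_n)^{\fS_d}$. Since $\Phi(\Gamma_n)$ is the sum of its intersections with the $\cZ(x,y)$, the last assertion follows from \eqref{eq:orbits}.
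\end{proof}

\begin{rem}\label{rem:circulant}
For Hecke algebras, \eqref{eq:wreath} agrees with \cite{ER}. In \cite[Lemma 2.8]{LP} the wreath product $H\wr\fS_l$ is replaced by an algebra of circulant matrices, isomorphic to $H^{\boxtimes l}\boxtimes\Bbbk\fS_l$. This omits the permutation of the factors. The dimension is the same, but the algebra is not.

Indeed, let $H$ be semisimple with $m$ simple modules, over an algebraically closed field of characteristic zero. The simple modules of $H\wr\fS_l$ are indexed by $m$-tuples of partitions of total size $l$, so there are at most $\sum_{\kappa\vdash l}m^{\ell(\kappa)}$ of them. The circulant algebra has $\sum_{\kappa\vdash l}m^l$ simple modules. This number is never smaller, and it is strictly larger if $m,l\ge2$.
\end{rem}

\section{Full centralizers of tensor products}

\subsection{Invariant tensors}

Fix $N\ge1$. In this section we suppose given, for each colour, morphisms $\iota_b\in\cC_b(0,N)$, $\epsilon_b\in\cC_b(N,0)$ and $u_b\in\cC_b(N+1,N+1)$, independent of $b$ in the tied case, such that
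\begin{gather}
(\epsilon_b\otimes1_1)\,u_b\,(\iota_b\otimes1_1)=1_1,\label{eq:split}\\
\gamma\,(\iota_b\otimes1_1)=1_1\otimes\iota_b,\qquad(1_1\otimes\epsilon_b)\,\gamma=\epsilon_b\otimes1_1,\label{eq:natural}
\end{gather}
for $\gamma=s_1\cdots s_N$ and for $\gamma=s_1^{-1}\cdots s_N^{-1}$. Condition \eqref{eq:natural} holds whenever $\check R^{(b)}$ comes from a braiding. Condition \eqref{eq:split} can be met if $\epsilon_b\iota_b$ is invertible. It also holds if $N=2$ and $\iota_b,\epsilon_b$ are the maps of a self-duality, with $u_b=1_1\otimes\iota_b\epsilon_b$, whatever the value of $\epsilon_b\iota_b$.

\begin{defn}\label{def:periodic}
Let $Y_n^{(N)}$ be the subalgebra of $Y_n$ spanned by the $\orb{\cZ(x,y)}$ with $|x|_b\equiv|y|_b\pmod N$ for all $b$. The data are \emph{$N$-periodic} if, in addition to \eqref{eq:split} and \eqref{eq:natural}, we have $\cC_b(r,s)=0$ whenever $r\not\equiv s\pmod N$. In that case $Y_n^{(N)}=Y_n$.
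\end{defn}

\begin{ex}\label{ex:periodic}
Let $A_b=U_q(\mathfrak g_b)$ with $\mathfrak g_b$ semisimple and $q$ generic. Let $V_b$ be a finite-dimensional module of type $1$, with $\check R^{(b)}$ given by the universal $R$-matrix. Conditions \eqref{eq:split} and \eqref{eq:natural} can be met as soon as each $V_b^{\otimes N}$ contains the trivial module, for instance if $N$ is a multiple of all $\dim V_b$. Then $Y_n^{(N)}$ is the centralizer of $A\rtimes G$ together with the group $(\mathbb Z/N\mathbb Z)^d$ which rescales the summands $V_b$ by roots of unity.

Comparing weights modulo the root lattice gives periodic examples. We have $N=2$ for the vector representations of $\mathfrak{sp}_{2m}$ and $\mathfrak{so}_{2m}$, and for the even-dimensional simple modules of $\mathfrak{sl}_2$. The vector representation of $\mathfrak{sl}_N$ is $N$-periodic.
\end{ex}

Define the $G$-invariant morphisms
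\[
\iota=\sum_b\iota_b,\quad\epsilon=\sum_b\epsilon_b,\quad e=\sum_b\iota_b\epsilon_b\in Y_N^0,\quad u=\sum_bu_b\in Y_{N+1}^0,\quad F=\iota\epsilon\in Y_N^{(N)}.
\]
The $i$-th \emph{packet} consists of the strands $(i-1)N+1,\dots,iN$. We write $\iota^{(i)}\in\cZ(n-N,n)$, $\epsilon^{(i)}\in\cZ(n,n-N)$ and $e^{(i)}\in Y_n^0$ for $\iota$, $\epsilon$ and $e$ placed on this packet. For $g\in\fS_k$, let $\omega_g$ be the positive lift of the permutation which moves the first $k$ packets according to $g$ and keeps the order inside each of them. Put $\omega_i=\omega_{(i,i+1)}$ and $\theta_i=\omega_{i-1}\cdots\omega_1$.

By \eqref{eq:delete}, the identities \eqref{eq:natural} remain true when the extra strand has a colour other than $b$. Applying them $N$ times, we get
\begin{equation}\label{eq:slide}
\omega_i^{\pm1}\iota^{(i)}=\iota^{(i+1)},\qquad\epsilon^{(i+1)}\omega_i^{\pm1}=\epsilon^{(i)}.
\end{equation}
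In particular $\iota^{(i)}=\theta_i\iota^{(1)}$ and $\epsilon^{(i)}=\epsilon^{(1)}\theta_i^{-1}$.

\subsection{The presentation}

For $n<N$ we have $Y_n^{(N)}=Y_n^0$, so let $n\ge N$.

\begin{defn}\label{def:X}
Let $X_n$ be the algebra obtained from $Y_n^0$ by adjoining a generator $f$ subject to the relations below, where $f_i=\theta_if\theta_i^{-1}$.
\begin{enumerate}[label=(R\arabic*)]
\item $f$ commutes with $1_N\otimes Y_{n-N}^0$ and with $f_2$.
\item For $z\in Y_N^0$: $\ zf=0$ if $z\iota=0$; $\ fz=0$ if $\epsilon z=0$; and $fzf=(\epsilon z\iota)f$.
\item $euf=E_Nf$, $\ fue=fE_N$ and $fuf=f$.
\item In the framed case, $\sum_b\pi_bf\pi_b=e$. In the tied case, $E_NfE_N=eE_N$.
\item In the tied case only, for $1\le v\le(d+1)/2$ with $vN+d+1-2v\le n$:
\[
\Delta_v\Bigl(\sum_{I\subset\{1,\dots,v\}}\ \sum_{g\colon I\hookrightarrow\{1,\dots,v\}}(-1)^{|I|}\,\omega_g\prod_{i\in I}e^{(i)}\prod_{i\le v,\ i\notin I}f_i\Bigr)\Delta_v=0.
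\]
\end{enumerate}
In (R5), each injection $g$ is extended in some way to an element of $\fS_v$. The idempotent $\Delta_v$ is the product of the $1-E_{i,j}$ over all $i<j$ in the set $\{N,2N,\dots,vN\}\cup\{vN+1,\dots,vN+d+1-2v\}$.
\end{defn}

\begin{thm}\label{thm:full}
The identity of $Y_n^0$ and the assignment $f\mapsto F$ define an isomorphism $X_n\cong Y_n^{(N)}$. In particular, for $N$-periodic data in the main example, $X_n\cong\End_A(V^{\otimes n})$ in the framed case and $X_n\cong\End_{A\rtimes\fS_d}(V^{\otimes n})$ in the tied case.
\end{thm}

\begin{rem}\label{rem:split}
If $\epsilon_b\iota_b=1$ for all $b$, we can take $u=E_1\cdots E_N$. Then (R2) and (R3) reduce to $ef=f=fe$, together with $f\pi_bf=f$ in the framed case, or with $f^2=df$ and $fE_Nf=f$ in the tied case. Indeed, for $z\in Y_N^0$, the equality $z\iota=0$ implies $ze=0$, and $eze=\sum_b(\epsilon_bz\iota_b)\pi_be$.
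\end{rem}

The proof of the theorem occupies the next three subsections. We call \emph{mirror image} of an argument the one obtained by reading all products backwards and exchanging $\iota$ with $\epsilon$.

\subsection{Moving the new generator}

We begin with a statement about a single colour.

\begin{lem}\label{lem:one}
Let $m\ge1$ and $k,r\ge0$. The map $\cC_b(kN+r,m)\to\cC_b(r,m)$, $z\mapsto z(\iota_b^{\otimes k}\otimes1_r)$, is onto. Every element of its kernel is a sum $z_1+\dots+z_k$ with $z_i\iota_b^{(i)}=0$. The mirror statement holds for $\epsilon_b$.
\end{lem}

\begin{proof}
For a morphism $w$ with target $m$, put $h(w)=(\epsilon_b\otimes1_m)(u_b\otimes1_{m-1})(1_N\otimes w)$. By \eqref{eq:split} we have $h(w)\iota_b^{(1)}=w$, which gives surjectivity. Moreover $h(w)\iota_b^{(i+1)}=h(w\iota_b^{(i)})$.

For the kernel we use induction on $k$, the case $k=0$ being trivial. If $z$ is in the kernel, then $z\iota_b^{(1)}=w_1+\dots+w_{k-1}$ with $w_i\iota_b^{(i)}=0$. Take $z_{i+1}=h(w_i)$ and $z_1=z-\sum_ih(w_i)$.
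\end{proof}

From now on we compute in $X_n$. Put $f^{[k]}=f_1\cdots f_k$ for $kN\le n$.

\begin{lem}\label{lem:move}
The following hold in $X_n$.
\begin{enumerate}[label=(\roman*)]
\item Let $h\in Y_n^0$. If $h\iota^{(i)}=0$ then $hf_i=0$, and if $\epsilon^{(i)}h=0$ then $f_ih=0$.
\item The element $f_i$ commutes with $Y^0_{(i-1)N}$, with $1_{iN}\otimes Y^0_{n-iN}$, and with $E_{j,l}$ for $j,l$ outside the $i$-th packet. We have $\omega_gf_i\omega_g^{-1}=f_{g(i)}$, and the $f_i$ commute with each other.
\item For $g\in\fS_k$ we have $\omega_gf^{[k]}=f^{[k]}=f^{[k]}\omega_g$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We prove the first assertion, the second being its mirror image. Replacing $h$ by $h\theta_i$, we may take $i=1$. Given words $x'$ and $y$, at most one colour $b$ satisfies $b^Nx'\sim y$. So every component of $h$ is killed by $\iota^{(1)}$, and we may assume that $h=\orb z$ with $z\in\cZ(x,y)$ and $z\iota^{(1)}=0$. By (R2), $E_jf=f$ for $j<N$. Hence $hf=0$ unless $x=b^Nx'$ for some $b$.

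Suppose that $b$ occurs in $x'$. Braids on the last $n-N$ strands commute with $f$, so we may assume that $x'$ begins with $b$. Then $h=hE_N$ and $he=0$. By (R3), $hf=hE_Nf=heuf=0$.

Suppose that $b$ does not occur in $x'$. The map $\cC_b(N,N)\to\cC_b(0,N)$ of Lemma \ref{lem:one} is onto, and $\boxtimes$ is right exact. So $z$ is a sum of pure tensors whose factor $z_b$ of colour $b$ satisfies $z_b\iota_b=0$. The orbit sum of such a tensor lies in $Y_n^0\orb{z_b}$, where $\orb{z_b}\in Y_N^0$, and $\orb{z_b}f=0$ by (R2).

(ii) We claim that $hf_i=f_jh$ whenever $h\in Y_n^0$ and $h'\in Y_{n-N}^0$ satisfy
\[
h\iota^{(i)}=\iota^{(j)}h'\qquad\text{and}\qquad\epsilon^{(j)}h=h'\epsilon^{(i)}.
\]
Replacing $h$ by $\theta_j^{-1}h\theta_i$, we may take $i=j=1$. Then (i), applied to $h-1_N\otimes h'$, and (R1) give $hf=(1_N\otimes h')f=f(1_N\otimes h')=fh$. The claim and \eqref{eq:slide} give all assertions but the last. That one follows by conjugating $f_1f_2=f_2f_1$.

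(iii) By (ii) and conjugation, it is enough to prove $\omega_1f_1f_2=f_1f_2$. Put $M=E_1\cdots E_{2N-1}$. By (i), $f_1f_2E_N=f_1f_2M$. Since $u=E_Nu$, relation (R3) gives
\[
f_1f_2=f_2f_1uf_1=f_1f_2Muf_1.
\]
As $\omega_1$ commutes with $f_1f_2$, it suffices to show that $f_1f_2(\omega_1-1)M=0$. For each colour, $(\epsilon_b\otimes\epsilon_b)(\phi_b(\omega_1)-1)=0$ by \eqref{eq:slide}. Apply Lemma \ref{lem:one}, making the same choice for all colours in the tied case. We get $(\omega_1-1)M=h_1+h_2$ with $h_i\in Y_{2N}^0$ and $\epsilon^{(i)}h_i=0$. We conclude by (i).
\end{proof}

\subsection{A filtration}

Let $X^{\le k}$ be the span of the products of generators containing at most $k$ factors $f$, and let $X^{\le-1}=0$.

\begin{lem}\label{lem:span}
The following hold in $X_n$.
\begin{enumerate}[label=(\roman*)]
\item Let $x\sim y$ and $z\in\cZ(x,y)$. If the $i$-th packet of $x$ and the $j$-th packet of $y$ are both equal to $b^N$, then $f_j\orb zf_i\in Y_n^0f_i$.
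\item $X^{\le k}=\sum_{l\le k}Y_n^0f^{[l]}Y_n^0$, the sum being restricted to $lN\le n$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Replacing $z$ by $\theta_j^{-1}z\theta_i$, we may take $i=j=1$. Write $x=b^Nx'$ and $y=b^Ny'$.

Suppose that $b$ occurs in $x'$, hence in $y'$. Using braids on the last $n-N$ strands, we may assume that $x'$ and $y'$ begin with $b$. Put
\[
z'=\epsilon^{(1)}z\iota^{(1)}\in\cZ(x',y'),\qquad z_0=z-u(\pi_{b^N}\otimes z').
\]
By \eqref{eq:split} we have $ez_0e=0$. Also $z_0=E_Nz_0E_N$, so (R3) gives $f\orb{z_0}f=fue\orb{z_0}euf=0$. Since $\orb z=\orb{z_0}+u(1_N\otimes\orb{z'})$, we find
\[
f\orb zf=fuf(1_N\otimes\orb{z'})=(1_N\otimes\orb{z'})f.
\]

Suppose that $b$ does not occur in $x'$. We may assume that $z=z_b\otimes z'$ with $z_b\in\cC_b(N,N)$ and $z'\in\cZ(x',y')$. By (R1) and (R2), $f(\orb{z_b}\otimes\orb{z'})f$ lies in $Y_n^0f$. The difference $\orb{z_b}\otimes\orb{z'}-\orb z$ is zero in the framed case. In the tied case it is a sum of orbit sums in which the colour of the first packet occurs again later, and these have just been treated.

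(ii) By induction on $k$, it is enough to show that
\[
f\orb zf^{[k]}\in Y_n^0f^{[k]}+Y_n^0f^{[k+1]}Y_n^0
\]
for a pure tensor $z\in\cZ(x,y)$ with $x\sim y$, the last term being omitted if $(k+1)N>n$. By Lemma \ref{lem:move}(i), this product is zero unless $y=b^Ny'$ and $x=b_1^N\dots b_k^Nx'$. If $b$ is one of the $b_i$, we conclude by (i).

Otherwise all the letters $b$ of $x$ lie in $x'$, and there are at least $N$ of them. Using a braid on the last $n-kN$ strands, we may assume that $x'=b^Nx''$. Then
\[
z=(1_N\otimes z'')\,\theta_{k+1}^{-1}\,(1_{kN}\otimes z'),
\]
where $z'\in\cZ(x',x')$ carries the factor of $z$ of colour $b$, and $z''\in\cZ(b_1^N\dots b_k^Nx'',y')$ carries the other factors. Let $h\in Y_n^0$ be the same product with $\orb{z'}$ and $\orb{z''}$ in place of $z'$ and $z''$. By Lemma \ref{lem:move}(ii),
\[
fhf^{[k]}=(1_N\otimes\orb{z''})\,\theta_{k+1}^{-1}f^{[k+1]}\,(1_{kN}\otimes\orb{z'}).
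\]

It remains to compare $h$ with $\orb z$. We have $h\pi_x=z$. Up to the action of $G$, every component of $h$ has a target beginning with $b^N$ and a source $c_1^N\dots c_k^Nb^Nx''$, where $c_1^N\dots c_k^Nx''=g(b_1^N\dots b_k^Nx'')$ for some $g\in G$. If $b$ is none of the $c_i$, then $g$ can be chosen to fix $b$, and this source is $gx$. So $h-\orb z$ is a sum of orbit sums for which $b$ is one of the $c_i$. These are covered by the first case.
\end{proof}

A pair of words is \emph{reduced of degree $k$} if it has the form
\begin{equation}\label{eq:pair}
x=b_1^N\dots b_k^Nw,\qquad y=c_1^N\dots c_k^Nw,
\end{equation}
with $b_i\ne c_j$ for all $i,j$.

\begin{lem}\label{lem:reduce}
Modulo $X^{\le k-1}$, the element $f^{[k]}$ is a sum of elements $\orb{\pi_y}f^{[k]}\orb{\pi_x}$ with $(x,y)$ reduced of degree $k$.
\end{lem}

\begin{proof}
The element $f^{[k]}$ is the sum of the elements $h=\orb{\pi_y}f^{[k]}\orb{\pi_x}$ over all pairs of orbits of words. By Lemma \ref{lem:move}(i) and (ii), $h=0$ unless the two orbits have representatives of the form \eqref{eq:pair}, possibly with coincidences $b_i=c_j$. By Lemma \ref{lem:move}(iii), reordering the $b_i$ or the $c_j$ only multiplies $h$ by braids. This does not affect membership in $X^{\le k-1}$.

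In the framed case, if the pair is not reduced, we may thus assume that $b_1=c_1=b$. Then $h=\pi_y(\pi_bf\pi_b)f_2\cdots f_k\pi_x$, and $\pi_bf\pi_b=\pi_be$ by (R4). So $h\in X^{\le k-1}$.

Consider the tied case. Suppose first that a colour of $w$ occurs both among the $b_i$ and among the $c_j$, say $b_1=c_1=w_l$. Put $E=E_{N,kN+l}$. Conjugating (R4) by a braid on the last $n-N$ strands gives $EfE=eE$. So $h=\orb{\pi_y}(EfE)f_2\cdots f_k\orb{\pi_x}$ lies in $X^{\le k-1}$.

Suppose that there is no such colour. Let $p$ be the number of colours of $w$, and let $p+p_x$ and $p+p_y$ be the numbers of colours of $x$ and $y$. If $p+p_x+p_y\le d$, we can rename the colours of $y$ outside $w$ so that the pair becomes reduced, and this does not change $h$. It remains to show that $h\in X^{\le k-1}$ when $p+p_x+p_y>d$.

We assume $p_y\le p_x$, the other case being the mirror image. Put $v=d+1-p-p_x$, so that $1\le v\le p_y\le p_x$. Reorder the packets so that $b_1,\dots,b_v$ are distinct and absent from $w$, and likewise for $c_1,\dots,c_v$. Choose one strand for each of the other colours of $x$. These $p+p_x-v=d+1-2v$ strands lie beyond the first $v$ packets. Summing over orbit representatives $\xi$, we have
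\[
h=\sum_\xi\orb{\pi_y}\,f_{v+1}\cdots f_k\,\orb{\pi_\xi}\,f^{[v]}\,\orb{\pi_x}.
\]
Take a non-zero term. By Lemma \ref{lem:move}(i), each of the first $k$ packets of $\xi$ has a single colour. Commuting the $E_{j,l}$ past $f_{v+1}\cdots f_k$, we see that the first $v$ packets of $\xi$ have distinct colours, absent from its last $n-kN$ letters. Commuting them past $f^{[v]}$, we see that the chosen strands have distinct colours in $\xi$.

If a packet $i\le v$ and a packet $j$ with $v<j\le k$ have the same colour in $\xi$, the term lies in $X^{\le k-1}$ by Lemma \ref{lem:span}(i). Otherwise, the first $v$ packets and the chosen strands have pairwise distinct colours, both in $\xi$ and in $x$. Let $\gamma$ be a braid on the last $n-vN$ strands taking $vN+1,\dots,vN+d+1-2v$ to the chosen strands. It commutes with $f^{[v]}$, so
\[
\orb{\pi_\xi}f^{[v]}\orb{\pi_x}=\orb{\pi_\xi}\,\gamma\,(\Delta_vf^{[v]}\Delta_v)\,\gamma^{-1}\orb{\pi_x}.
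\]
By (R5), $\Delta_vf^{[v]}\Delta_v\in X^{\le v-1}$. The term is again in $X^{\le k-1}$.
\end{proof}

\subsection{Proof of the presentation}

\begin{proof}[Proof of Theorem \ref{thm:full}]
\emph{The relations hold for $F$.} By \eqref{eq:slide}, $\theta_iF\theta_i^{-1}$ is $F$ placed on the $i$-th packet. Relations (R1), (R2) and (R4) follow from the definitions, and (R3) follows from \eqref{eq:split}.

For (R5), consider a component between words \eqref{eq:pair} with $k=v$ on which $\Delta_v$ is the identity. The term indexed by $(I,g)$ contributes $(-1)^{|I|}\pi_yF^{\otimes v}\pi_x$ if $c_{g(i)}=b_i$ for all $i\in I$, and contributes zero otherwise. The total coefficient is $(1-1)^t$, where $t$ is the number of colours common to the $b_i$ and the $c_j$. If $t$ were zero, we would have $2v+(d+1-2v)=d+1$ distinct colours. So the coefficient vanishes. We obtain a morphism $\Theta\colon X_n\to Y_n^{(N)}$.

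\vskip .1cm
\emph{A linear map in the other direction.} Let $(x',y')$ be one of the representatives in \eqref{eq:orbits}, with $|x'|_b\equiv|y'|_b\pmod N$ for all $b$. Define its degree by
\[
k=\frac1N\sum_b\max(|x'|_b-|y'|_b,0).
\]
Choose a reduced pair $(x,y)$ as in \eqref{eq:pair} with $x\sim x'$ and $y\sim y'$. It has degree $k$ and satisfies $|w|_b=\min(|x'|_b,|y'|_b)$. It is unique up to the order of the $b_i$, of the $c_j$ and of the letters of $w$. On $\cZ(y,y')\boxtimes\cZ(x',x)$ define two linear maps
\[
\mu(z\boxtimes z')=zF^{\otimes k}z'\in\cZ(x',y'),\qquad L(z\boxtimes z')=\orb zf^{[k]}\orb{z'}\in X_n.
\]
We claim that $\mu$ is onto and that $\ker\mu\subset\ker L$.

The map $\mu$ is a tensor product of maps $\mu_a$, one for each colour $a$. By right exactness, it suffices to show that each $\mu_a$ is onto, and that $L$ kills the tensors whose factor of colour $a$ lies in $\ker\mu_a$. Up to mirror image, $|x|_a=r$ and $|y|_a=jN+r$ with $j\ge0$. Then
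\[
\mu_a(z_a\boxtimes z_a')=z_a(1_{jN}\otimes z_a')(\iota_a^{\otimes j}\otimes1_r).
\]
This map is onto, trivially if $j=0$ and by Lemma \ref{lem:one} otherwise.

All letters $a$ of $x$ lie in $w$, and $f^{[k]}$ commutes with $1_{kN}\otimes\orb{\cZ(w,w)}$. Hence $L$, like $\mu$, is unchanged when $z_a\boxtimes z_a'$ is replaced by $z_a(1_{jN}\otimes z_a')\boxtimes1_r$. We are thus reduced to a factor $z_a\boxtimes1_r$ with $z_a(\iota_a^{\otimes j}\otimes1_r)=0$. If $j=0$, this factor is zero. If $j>0$, Lemma \ref{lem:one} writes $z$ as a sum of elements each killed by some $\iota^{(i)}$ with $i\le k$. Then $\orb zf^{[k]}=0$ by Lemma \ref{lem:move}. This proves the claim.

We can now define a linear map $\Lambda\colon Y_n^{(N)}\to X_n$ by $\Lambda(\orb{zF^{\otimes k}z'})=\orb zf^{[k]}\orb{z'}$.

\vskip .1cm
\emph{The map $\Lambda$ is onto.} By Lemmas \ref{lem:span}(ii) and \ref{lem:reduce}, $X^{\le k}$ is spanned modulo $X^{\le k-1}$ by elements $\orb zf^{[k]}\orb{z'}$, where $z\in\cZ(y,y')$, $z'\in\cZ(x',x)$, $x'\sim x$, $y'\sim y$, and $(x,y)$ is reduced of degree $k$. Applying an element of $G$ to $z$ and $z'$, we may assume that $(x',y')$ is a chosen representative. By Lemma \ref{lem:move}(ii) and (iii), we may absorb braids into $z$ and $z'$ so that $(x,y)$ is the chosen reduced pair. Surjectivity follows by induction on $k$.

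\vskip .1cm
\emph{The map $\Theta\Lambda$ is bijective.} We have
\[
\Theta\bigl(\orb zf^{[k]}\orb{z'}\bigr)=\sum_{g\in G/G_y}\ \sum_{g'\in G/G_x}(gz)\,F^{\otimes k}\,(g'z').
\]
A term vanishes unless $gw=g'w$. If moreover $g(c_j)=g'(b_i)$ for some $i,j$, it lies in a component of degree less than $k$. In the remaining terms, $g$ on the colours of $y$ and $g'$ on the colours of $x$ glue to an injective map. These terms therefore correspond bijectively to $G/G_{x,y}$, and their sum is $\orb{zF^{\otimes k}z'}$.

So $\Theta\Lambda$ is unitriangular with respect to the degree, hence bijective. As $\Lambda$ is onto, both $\Lambda$ and $\Theta$ are bijective.
\end{proof}

\subsection{A counterexample for general bialgebras}

\begin{prop}\label{prop:counter}
There is an instance of the main example, with $d=2$ and $\dim V_b=2$, having the following property. For every $m$ there is an $n$ such that $\End_A(V^{\otimes n})$ is not generated by $Z_n^0$ and the intertwiners acting on $m$ consecutive strands.
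\end{prop}

\begin{proof}
Let $S$ be the monoid with generators $\mathsf a,\mathsf b$ and relations $\mathsf{ab}^{2i}\mathsf a=\mathsf{ab}^{2i+1}\mathsf a$ for $i\ge1$. Each element is represented by finitely many words. So the constant functions and the finitely supported functions on $S$ span a bialgebra, with pointwise product and with coproduct dual to the product of $S$. Take it for $A_1$ and $A_2$. Let $V_1=V_2$ be the sum of the evaluations at $\mathsf a$ and $\mathsf b$, and let $\check R$ be the identity. The tensor powers have bases of words, and the intertwiners are spanned by the matrix units between words which are equal in $S$.

Let $n=4m+5$. Consider the span of the shuffles of $\mathsf{ab}^{2m}\mathsf a$, in colour $1$, with $\mathsf{ab}^{2m+1}\mathsf a$, in colour $2$. It is stable under $Z_n^0$, since neither word is equal in $S$ to another word of the same length. It is stable under intertwiners on $m$ consecutive strands, since no relation applies to a proper factor of either word. But $Z_n$ contains an element which exchanges the colours of the two words.
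\end{proof}

\section{Examples of framizations of algebras}

\subsection{The BMW algebra}

Let $q$, $a$ and $q-q^{-1}$ be invertible in $\Bbbk$, and put
\[
\delta=1+\frac{a-a^{-1}}{q-q^{-1}},\qquad\bar e_i=1-\frac{s_i-s_i^{-1}}{q-q^{-1}},\qquad e_i=E_i-\frac{s_i-s_i^{-1}}{q-q^{-1}}.
\]
The algebra $\BMW_r$ is the quotient of $\Bbbk\cB_r$ by $\bar e_is_i=a^{-1}\bar e_i$ and $\bar e_is_j^{\pm1}\bar e_i=a^{\pm1}\bar e_i$ for $|i-j|=1$. It is the Kauffman skein algebra of tangles on $r$ strands, and it is free of rank $(2r-1)!!$ \cite{MW}. Over $\mathbb C(q,a)$ it is semisimple \cite{Wen}. Consider the relations
\begin{equation}\label{eq:FBMW}
e_is_i=a^{-1}e_i,\qquad e_is_j^{\pm1}e_iE_j=a^{\pm1}e_iE_j.
\end{equation}
In \cite[Definition 5.11]{LP}, $\FBMW_{d,n}$ is the quotient of $\Bbbk\mathcal{FB}_{d,n}$ by \eqref{eq:FBMW} with $j=i+1$. Whenever we speak of it, we assume that $\Bbbk$ contains $1/d$ and $\zeta$. In \cite[\S7.3.3]{LP}, $\BT_n^{\BMW}$ is the quotient of $\TB_n$ by \eqref{eq:FBMW} with $|i-j|=1$ and by $e_iE_i=e_i$.

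\begin{thm}\label{thm:BMW}
We have
\begin{align*}
\FBMW_{d,n}&\cong\bigoplus_{\nu\vDash_dn}\Mat_{\binom n\nu}\bigl(\BMW_{\nu_1}\boxtimes\dots\boxtimes\BMW_{\nu_d}\bigr),\\
\BT_n^{\BMW}&\cong\bigoplus_{\lambda\vdash n}\Mat_{\binom n\lambda/l_1!\cdots l_n!}\bigl((\BMW_1\wr\,\fS_{l_1})\boxtimes\dots\boxtimes(\BMW_n\wr\,\fS_{l_n})\bigr).
\end{align*}
In particular, $\BT_n^{\BMW}$ is free of rank $\sum_{\lambda\vdash n}\binom n\lambda^2\prod_i(2\lambda_i-1)!!\big/\prod_il_i!$.
\end{thm}

\begin{proof}
Both algebras satisfy $(1-E_i)(s_i^2-1)=0$. For $\BT_n^{\BMW}$ this is a rewriting of $e_iE_i=e_i$. For $\FBMW_{d,n}$, multiply $e_is_i=a^{-1}e_i$ on both sides by $\pi_x$, where $x_i\ne x_{i+1}$. Since $\pi_xe_i\pi_x=0$, we get $(s_i^2-1)\pi_x=0$.

Modulo this relation, $e_i=\bar e_iE_i$. All pairs $(s_i,s_j)$ with $|i-j|=1$ are conjugate to $(s_1,s_2)$, and $E_1E_2$ commutes with $s_1$ and $s_2$. So \eqref{eq:FBMW} becomes equivalent to
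\[
(\bar e_1s_1-a^{-1}\bar e_1)E_1=0,\qquad(\bar e_1s_2^{\pm1}\bar e_1-a^{\pm1}\bar e_1)E_1E_2=0.
\]
We apply Theorem \ref{thm:framed}, and Theorem \ref{thm:tied} with $d=n$.
\end{proof}

The first isomorphism is \cite[Conjecture 5.14]{LP}. It holds over the ring
\[
\mathbb Z[\tfrac1d,\zeta,q^{\pm1},a^{\pm1},(q-q^{-1})^{-1}].
\]
No smaller subring of $\mathbb C(q,a)$ works for all $n$: the inverses occur in the definition, and the case $n=1$ requires $\zeta$.

\begin{cor}
Over $\mathbb C(q,a)$, the isomorphism expected in \cite[\S7.3.3]{LP}, in which each $\BMW_i\wr\,\fS_{l_i}$ is replaced by $\BMW_i^{\boxtimes l_i}\boxtimes\,\Bbbk\fS_{l_i}$, holds if and only if $n\le3$.
\end{cor}

\begin{proof}
For $n\le3$ only parts equal to $1$ can be repeated, and the two descriptions agree. For $n\ge4$, extend scalars to an algebraic closure and count simple modules with Remark \ref{rem:circulant}. The inequality found there is strict for $\lambda=(2,2,1^{n-4})$, because $\BMW_2$ has three simple modules.
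\end{proof}

\subsection{The extended framization of the BMW algebra}

\begin{defn}
For $n\ge2$, let $\widehat{\FBMW}_{d,n}$ be obtained from $\FBMW_{d,n}$ by adjoining an element $f$. We require that $f$ commute with $s_i$ and $t_i$ for $i\ge3$ and with $\omega f\omega^{-1}$, where $\omega=s_2s_1s_3s_2$, and that
\begin{gather*}
E_1f=f=fE_1,\qquad s_1f=a^{-1}f=fs_1,\qquad f^2=d\delta f,\qquad ft_1^kf=0\quad(0<k<d),\\
e_1e_2f=E_2f,\qquad fe_2e_1=fE_2,\qquad fe_2f=f,\qquad\frac1d\sum_{k=1}^dt_1^kft_1^{-k}=e_1.
\end{gather*}
\end{defn}

We recall the following from \cite{HX}, see also \cite{LZ}. Let $\Bbbk=\mathbb C(q)$ and $a=-q^{2m+1}$. Then $\BMW_r$ maps onto the centralizer of $U_q(\mathfrak{sp}_{2m})$ in the $r$-th tensor power of the vector representation. This map is injective for $r\le m$. For $r>m$ its kernel is generated by one element of $\BMW_{m+1}$, independent of $r$, which we lift to $\rho_m\in\Bbbk\cB_{m+1}$.

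\begin{thm}
Let $n\ge2$.
\begin{enumerate}[label=(\roman*)]
\item The algebra $\widehat{\FBMW}_{d,n}$ is free of rank $d^n(2n-1)!!$ and contains $\FBMW_{d,n}$.
\item Let $\Bbbk=\mathbb C(q)$ and $a=-q^{2m+1}$, and let $V$ be the vector representation of $A=U_q(\mathfrak{sp}_{2m}^{\oplus d})$. Then $\End_A(V^{\otimes n})$ is isomorphic to $\widehat{\FBMW}_{d,n}$ if $n\le m$, and to its quotient by the single relation $\rho_mE_1\cdots E_m=0$ if $n>m$.
\end{enumerate}
\end{thm}

\begin{proof}
For (i), take for each $\cC_b$ the Kauffman skein category. For (ii), take the main example. In both cases the data are $2$-periodic, with the cup and the cap as $\iota_b$ and $\epsilon_b$. We have $e=e_1$ and $u=E_1e_2$. By Theorems \ref{thm:framed} and \ref{thm:BMW}, $Z_n^0$ is $\FBMW_{d,n}$, divided in (ii) by the stated relation when $n>m$.

The elements $1-E_1$ and $s_1-a^{-1}$ kill $\iota$. Modulo the left ideal they generate, $Z_2^0$ is spanned by the $\pi_b$, and the elements $\pi_b\iota=\iota_b$ are independent. So this left ideal is the annihilator of $\iota$, and the same argument applies to $\epsilon$. The last part of (R2) then reduces to $f\pi_bf=\delta f$. Thus (R2) is the first displayed line of the definition, while (R3) and (R4) form the second. Theorem \ref{thm:full} gives (ii), and identifies the algebra in (i) with $Z_n$.

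By bending strands, the skein module $\cC_b(r,s)$ is free of rank the number of perfect matchings on $r+s$ points. So the rank of $Z_n$ is the number of perfect matchings on $2n$ points with a colour on each pair, which is $d^n(2n-1)!!$.
\end{proof}

In the same way, Theorems \ref{thm:tied} and \ref{thm:full} give a presentation of the centralizer of $U_q(\mathfrak{sp}_{2m}^{\oplus d})\rtimes\fS_d$ for all $m$, $d$ and $n$.

\begin{rem}
Tangle algebras with several colours appear in \cite{GP}, and a tied BMW algebra with untied cups and caps was introduced in \cite{AJ}. We have not compared their presentations with ours. According to \cite{AJP}, the BMW algebra has no framization in the sense of that paper, which asks for a deformation of the algebra of the framed Brauer monoid. In such a monoid loops are erased, whereas in $\widehat{\FBMW}_{d,n}$ a loop with non-zero framing is equal to zero.
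\end{rem}

\subsection{Special linear groups and partition algebras}

Let each $V_b$ be the vector representation of $U_q(\mathfrak{sl}_N)$, with $q$ generic. Then $Z_n^0$ is the centralizer of $U_q(\mathfrak{gl}_N^{\oplus d})$, a quotient of the Yokonuma--Hecke algebra \cite[Theorem 5.2]{LP}. The element $e$ is the product of $E_1\cdots E_{N-1}$ with the idempotent $q$-antisymmetrizer on $N$ strands. By Remark \ref{rem:split}, the centralizer of $U_q(\mathfrak{sl}_N^{\oplus d})$ is obtained by adjoining $f$ subject to (R1) and
\[
ef=f=fe,\qquad f\pi_bf=f,\qquad\sum_b\pi_bf\pi_b=e.
\]
Here the braid in (R1) is normalized as in Example \ref{ex:periodic}. For $N=d=2$ this presents the bubble algebra of \cite{GM} with equal generic loop parameters.

Finally, let each $V_b$ be a faithful complex character of $\mathbb Z/N\mathbb Z$, with $\check R=1$. In the tied case $Y_n$ is the centralizer of the reflection group $G(N,1,d)$ in $(\mathbb C^d)^{\otimes n}$. Theorems \ref{thm:tied} and \ref{thm:full} present it for all $N$, $d$ and $n$, including the range in which the modular party algebra of \cite{Kos} does not act faithfully. For $N=1$, the relations (R5) express the vanishing of orbit basis elements with $d+1$ blocks, as in \cite{BH}.

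\end{document}
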